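\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,parskip}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Uprolling One Generator at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Creutzig and Rupert that the direct sum of
a lattice of simple currents is an associative algebra, which can be made
commutative exactly when the rescaled lattice is even. The algebra is built as a
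braided tensor product of algebras of rank one. The proof uses no structure
constants, no cohomology, and no information about the associator. The criterion
for supercommutativity follows in the same way.
\end{abstract}

\section{Introduction}

Many vertex operator algebras are direct sums of invertible modules, or simple
currents, over a smaller vertex operator algebra. In a tensor category such an
extension appears as a commutative algebra object. Creutzig and Rupert \cite{CR}
form these objects from weight modules of unrolled quantum groups and pass to
local modules, a procedure they call uprolling. The resulting categories are
meant to model the representations of the higher rank algebras $W_Q(r)$ and
$B_Q(r)$.

Their construction rests on a theorem deciding which lattices of simple currents
give commutative algebras \cite[Theorems 1.1 and 3.1]{CR}. The purpose of this
note is to derive that theorem directly from the axioms of a braided category. We
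state the results first and then compare the argument with earlier ones.

\subsection{Results}

Consider a braided tensor category $\mcB$ with simple currents $\CC_\lambda$
labelled by a lattice $(\mcL,\langle-,-\rangle)$. Suppose that the braiding of
$\CC_\lambda$ with itself is $q^{\langle\lambda,\lambda\rangle}$, where $q$ is a
root of unity of order $\ell$. For a sublattice $L\subset\mcL$ put
\[ \mcA_L=\bigoplus_{\lambda\in L}\CC_\lambda\in\mcB^\oplus . \]
In all algebra structures considered here, the product of any two summands is
non-zero (Definition \ref{def}). The main result is the following (Theorem
\ref{main}):

\begin{theorem}[Creutzig--Rupert]
Every $\mcA_L$ has an associative unital algebra structure. It has a commutative
one precisely when the lattice $\sqrt{2/\ell}\,L$ is even.
\end{theorem}

The proof has three steps. In rank one, the product is the unique extension of
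the identity that commutes with a shift, and this uniqueness forces
associativity. In higher rank we take the braided tensor product of the rank one
algebras along a basis. Finally, the failure of commutativity is a bicharacter.
It is trivial below the diagonal by construction, and evenness makes it
alternating, so it is trivial.

The same bicharacter gives the criterion for supercommutativity (Proposition
\ref{super}). We also record the standard proof that the commutative structure is
unique (Corollary \ref{unique}).

\subsection{Connections to earlier proofs}

Isomorphisms $\CC_\lambda\otimes\CC_\nu\cong\CC_{\lambda+\nu}$ turn the associator
into a $3$-cocycle $\omega$ on $L$. The first assertion of the theorem says exactly
that they can be chosen with $\omega=1$. The earlier proofs known to us fall into
two groups.

The first group starts from $\omega=1$, as is legitimate for modules over a Hopf
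algebra, and solves for structure constants. In \cite{CR} a general solution is
brought to a normal form by a chain of recursions, and the normal form is then
tested. It is quicker to write down the bimultiplicative cocycle used for lattice
vertex algebras and colour Lie algebras \cite{FK,FLM,Sch}. Davydov and Futorny
\cite{DF} had obtained the evenness criterion in this setting from the universal
coefficient sequence. The stated hypotheses of the theorem, however, do not
prescribe $\omega$ (see Subsection \ref{assoc}), and arguments of this kind take
its first assertion as their starting point.

The second group allows any $\omega$. Here one forms the abelian $3$-cocycle of
$\mcB$ and invokes the Eilenberg--Mac\,Lane isomorphism between
$H^3_{\mathrm{ab}}(L,\CC^\times)$ and the group of quadratic forms on $L$
\cite[Theorem 26.1]{EM}, \cite{JS}. This is the route of \cite{FRS,Ca} and, most
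recently, of Shimizu and Yadav \cite[Section 2]{SY}. It also covers groups with
torsion, which we do not consider, but the work is done by the quoted isomorphism.

The proof below allows any $\omega$ and quotes nothing beyond Mac\,Lane's
strictness theorem. It needs neither the normalization of the first group nor the
cohomology of the second, and this is the simplification we claim. If $\omega=1$ is
granted in advance, our first step is unnecessary and the other two produce the
classical twisted group algebra. In that special case the bimultiplicative cocycle
already gives a proof of a few lines, and we do not claim to shorten it.

The ingredients are not new. It is folklore that an invertible object gives a
monoidal functor from $\ZZ$. Ordered products of powers of invertible objects are
used, in symmetric categories, by Deligne \cite[\S1.4]{De} and Dugger \cite{Du}.
The braided tensor product of algebras is standard \cite{Ma}, and our bicharacter
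is a version of the Kreuzer--Schellekens bihomomorphism of \cite[Section 3]{FRS}.
Our contribution is to combine them into a short direct proof. Each fact we need
about them is proved below.

\section{Preliminaries}

\subsection{Simple Currents}

A lattice is a free abelian group of finite rank with a symmetric bilinear form.
As in \cite{CR}, powers of $q$ are understood so that $x\mapsto q^x$ is a
homomorphism with kernel $\ell\ZZ$, for instance $q^x=e^{2\pi ix/\ell}$.

Let $\mcB$ be a $\CC$-linear braided monoidal category with braiding $c$ and
objects $\CC_\lambda$, $\lambda\in\mcL$. We abbreviate
$c_{\CC_\lambda,\CC_\nu}$ to $c_{\lambda,\nu}$ and write $1$ for identity
morphisms. Of the hypotheses of \cite[Section 3]{CR} we keep only
\begin{equation}\label{hyp}
\CC_0=\one,\qquad \CC_\lambda\otimes\CC_\nu\cong\CC_{\lambda+\nu},\qquad
\dim\mathrm{End}(\CC_\lambda)=1,\qquad
c_{\lambda,\lambda}=q^{\langle\lambda,\lambda\rangle}\cdot 1 .
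\end{equation}
We work in the direct sum completion $\mcB^\oplus$ \cite{AR}, where the tensor
product distributes over direct sums and the braiding acts summand by summand. The
functor $\CC_\lambda\otimes-$ is an equivalence of $\mcB^\oplus$, with
quasi-inverse $\CC_{-\lambda}\otimes-$.

Every monoidal category is monoidally equivalent to a strict one
\cite[XI.3]{ML}, so we omit brackets and unit constraints. This does not assume
$\omega=1$, since $\CC_\lambda\otimes\CC_\nu$ is still only isomorphic to
$\CC_{\lambda+\nu}$. The hexagon axioms become
\begin{equation}\label{hex}
c_{U,V\otimes W}=(1\otimes c_{U,W})(c_{U,V}\otimes1),\qquad
c_{U\otimes V,W}=(c_{U,W}\otimes1)(1\otimes c_{V,W}),
\end{equation}
and they imply that braiding with $\one$ is the identity.

\subsection{Algebra Objects}

An algebra is an object $A$ with morphisms $m:A\otimes A\to A$ and
$\iota:\one\to A$ satisfying
\[ m(m\otimes1)=m(1\otimes m),\qquad m(\iota\otimes1)=1=m(1\otimes\iota). \]
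We write $m^{(3)}$ for the triple product $m(m\otimes 1)$. The algebra is
commutative if $m\,c_{A,A}=m$. A $\ZZ_2$-graded algebra is supercommutative if
$m\,c=(-1)^{ij}m$ on $A^{\bar i}\otimes A^{\bar j}$.

\begin{definition}\label{def}
An \emph{algebra structure on $\mcA_L$} is one whose unit is the inclusion of
$\CC_0$ and whose product restricts to isomorphisms
$m_{\lambda,\nu}:\CC_\lambda\otimes\CC_\nu\to\CC_{\lambda+\nu}$ for all
$\lambda,\nu\in L$.
\end{definition}

These are the structures studied in \cite{CR}, where the structure constants are
non-zero. Such a condition is needed for the theorem to hold: declaring all
products of summands other than $\CC_0$ to be zero gives a commutative algebra for
every $L$.

\section{Simple Current Extensions}

\begin{theorem}\label{main}
For each sublattice $L\subset\mcL$ there is an algebra structure on $\mcA_L$. There
is a commutative one if and only if $\sqrt{2/\ell}\,L$ is even, meaning that
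$\langle\lambda,\lambda\rangle$ and $2\langle\lambda,\nu\rangle$ lie in $\ell\ZZ$
for all $\lambda,\nu\in L$.
\end{theorem}

\begin{proof}
\emph{Step 1: rank one.} Let $A=\mcA_{\ZZ\gamma}$ and $J=\CC_\gamma$. Pick any
isomorphisms $s_n:J\otimes\CC_{n\gamma}\to\CC_{(n+1)\gamma}$, $n\in\ZZ$. Their sum
is an isomorphism $s:J\otimes A\to A$. Say that $f:A\otimes V\to A$ \emph{commutes
with $s$} if $f(s\otimes1_V)=s(1_J\otimes f)$. For the restrictions
$f_n:\CC_{n\gamma}\otimes V\to A$ this reads
\begin{equation}\label{rec}
f_{n+1}=s\,(1_J\otimes f_n)\,(s_n^{-1}\otimes1_V).
\end{equation}
Since $J\otimes-$ is fully faithful, \eqref{rec} defines a bijection
$f_n\mapsto f_{n+1}$. Hence \emph{every $f_0:V\to A$ has exactly one extension $f$
commuting with $s$.}

Let $m:A\otimes A\to A$ be the extension of $1_A$, so that $m(\iota\otimes1)=1$.
Both $m(m\otimes1)$ and $m(1\otimes m)$ commute with $s$, because $m$ does, and
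both extend $m$. They are therefore equal. Likewise $m(1\otimes\iota)=1_A$, as both
sides commute with $s$ and extend $\iota$. Finally, $m$ sends
$\CC_{n\gamma}\otimes\CC_{k\gamma}$ isomorphically onto $\CC_{(n+k)\gamma}$: this
holds for $n=0$, and by \eqref{rec} it holds for $n$ if and only if it holds for
$n+1$.

\emph{Step 2: any rank.} Let $L=L'\oplus L''$, and suppose that $A'=\mcA_{L'}$ and
$A''=\mcA_{L''}$ have algebra structures. By \eqref{hyp} we may identify $\mcA_L$
with $A'\otimes A''$. Give it the unit $\iota'\otimes\iota''$ and the product
\[ m=(m'\otimes m'')(1\otimes c\otimes1),\qquad c=c_{A'',A'} . \]
By naturality of $c$ and \eqref{hex}, both triple products equal
\[ (m'^{(3)}\otimes m''^{(3)})\,(1\otimes1\otimes c\otimes1\otimes1)\,
(1\otimes c\otimes c\otimes1). \]
The unit laws hold because braiding with $\one$ is trivial, and each
$m_{\lambda,\nu}$ is a composite of isomorphisms. So this is an algebra structure
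on $\mcA_L$, with $A'$ and $A''$ as subalgebras. The product of $A'$ by $A''$ is
the identity and the product of $A''$ by $A'$ is $c$. Thus $m\,c=m$ on
$A''\otimes A'$.

Now choose a basis $\gamma_1,\dots,\gamma_d$ of $L$. Starting from $\mcA_0=\one$
and adjoining one basis vector at a time, we obtain the algebra structure
$\mcA_L=\mcA_{\ZZ\gamma_1}\otimes\dots\otimes\mcA_{\ZZ\gamma_d}$. It satisfies
\begin{equation}\label{half}
m\,c=m\quad\text{on }\CC_{\gamma_j}\otimes\CC_{\gamma_i}\text{ for }j>i.
\end{equation}

\emph{Step 3: commutativity.} Consider any algebra structure on $\mcA_L$. Two
isomorphisms onto $\CC_{\lambda+\nu}$ with the same source are proportional, so
there are scalars $\chi(\lambda,\nu)\in\CC^\times$ with
\[ m_{\nu,\lambda}\,c_{\lambda,\nu}=\chi(\lambda,\nu)\,m_{\lambda,\nu}. \]
The algebra is commutative exactly when $\chi=1$, and \eqref{hyp} gives
$\chi(\lambda,\lambda)=q^{\langle\lambda,\lambda\rangle}$. Moreover $\chi$ is a
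bicharacter. Indeed, on $\CC_\lambda\otimes\CC_\nu\otimes\CC_\kappa$ we have
\[
\chi(\lambda,\nu+\kappa)\,m^{(3)}
=m^{(3)}c_{\CC_\lambda,\,\CC_\nu\otimes\CC_\kappa}
=m^{(3)}(1\otimes c_{\lambda,\kappa})(c_{\lambda,\nu}\otimes1)
=\chi(\lambda,\kappa)\chi(\lambda,\nu)\,m^{(3)},
\]
by naturality of $c$ with respect to $m_{\nu,\kappa}$, the first identity in
\eqref{hex}, and associativity. The second identity in \eqref{hex} handles the
first variable in the same way.

If $\chi=1$, then $\langle\lambda,\lambda\rangle\in\ell\ZZ$ for all $\lambda\in L$,
and expanding $\langle\lambda+\nu,\lambda+\nu\rangle$ gives
$2\langle\lambda,\nu\rangle\in\ell\ZZ$. Conversely, assume evenness and take the
structure of Step 2. Then $\chi(\lambda,\lambda)=1$ for all $\lambda$, whence
$\chi(\lambda,\nu)=\chi(\nu,\lambda)^{-1}$. By \eqref{half},
$\chi(\gamma_j,\gamma_i)=1$ for $j>i$. So $\chi$ equals $1$ on all pairs of basis
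vectors, and $\chi=1$.
\end{proof}

The following standard argument (compare \cite[Section 2]{SY}) shows that the
choices made above do not matter.

\begin{corollary}\label{unique}
If $\sqrt{2/\ell}\,L$ is even, then $\mcA_L$ has exactly one commutative algebra
structure up to isomorphism.
\end{corollary}

\begin{proof}
Two such structures satisfy $m'_{\lambda,\nu}=t_{\lambda,\nu}m_{\lambda,\nu}$ with
$t_{\lambda,\nu}\in\CC^\times$. Since both are associative, unital and commutative,
$(a,\lambda)(b,\nu)=(ab\,t_{\lambda,\nu},\lambda+\nu)$ is an abelian group law on
$\CC^\times\times L$. As $L$ is free, the projection to $L$ has a homomorphic
section $\lambda\mapsto(\phi_\lambda,\lambda)$. Then
$\phi_{\lambda+\nu}=t_{\lambda,\nu}\phi_\lambda\phi_\nu$, so scaling each
$\CC_\lambda$ by $\phi_\lambda$ is an isomorphism $(\mcA_L,m)\to(\mcA_L,m')$.
\end{proof}

Now take $\mu\in\mcL\setminus L$ with $2\mu\in L$, and put $L^\mu=L+\ZZ\mu$. Let
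$p:L^\mu\to\ZZ_2$ be the homomorphism with kernel $L$. Grading by $p$ turns every
algebra structure on $\mcA_{L^\mu}$ into a superalgebra structure, and we recover
\cite[Proposition 3.3]{CR}:

\begin{proposition}\label{super}
Suppose that $\sqrt{2/\ell}\,L$ is even. Then $\mcA_{L^\mu}$ has a supercommutative
structure if and only if $\langle\mu,\mu\rangle\in\frac\ell2+\ell\ZZ$ and
$2\langle\mu,\lambda\rangle\in\ell\ZZ$ for all $\lambda\in L$.
\end{proposition}

\begin{proof}
Supercommutativity means that the bicharacter
$\chi'(\lambda,\nu)=(-1)^{p(\lambda)p(\nu)}\chi(\lambda,\nu)$ is trivial. We have
$\chi'(\lambda,\lambda)=1$ for $\lambda\in L$, and
\[ \chi'(\mu+\lambda,\mu+\lambda)=-q^{\langle\mu,\mu\rangle+2\langle\mu,\lambda\rangle}. \]
So the stated conditions say exactly that $\chi'(\nu,\nu)=1$ for all $\nu\in L^\mu$,
and they are necessary. For sufficiency, take a basis of $L^\mu$ with only one odd
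vector, obtained from any basis by subtracting one odd vector from the other odd
ones. For the structure of Step 2, $\chi'(\gamma_j,\gamma_i)=1$ when $j>i$. Hence
$\chi'=1$ as in Step 3.
\end{proof}

\section{Examples}

In the first two examples $\mathfrak g$ is simply laced, with root lattice $Q$,
weight lattice $P$ and Cartan matrix $(a_{ij})$, and $q=e^{\pi i/r}$, so that
$\ell=2r$. The unrolled restricted quantum group $\overline U{}^H_q(\mathfrak g)$
has one-dimensional weight modules $\CC_\lambda$, $\lambda\in rP$, whose braiding is
$q^{\langle\lambda,\nu\rangle}$ times the flip \cite[Section 4]{CR}.

\subsection{The Algebra Object for $W_Q(r)$}

For $\alpha\in Q$ we have $\langle r\alpha,r\alpha\rangle\in2r^2\ZZ\subset\ell\ZZ$,
so $\mcA_{rQ}$ is a commutative algebra object. Using the basis $r\alpha_i$, Step 2
presents it as the quantum torus with invertible generators $x_i$ of weight
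$r\alpha_i$ and relations $x_jx_i=(-1)^{ra_{ij}}x_ix_j$.

\subsection{The Algebra Object for $B_Q(r)$}

Let $\mathsf F_\gamma$ be the Fock modules of the Heisenberg vertex operator
algebra, which have self-braiding $e^{\pi i\langle\gamma,\gamma\rangle}$. For
$\lambda\in P$, the simple current
$\CC_{r\lambda}\boxtimes\mathsf F_{\sqrt{-r}\lambda}$ has self-braiding
$e^{\pi ir\langle\lambda,\lambda\rangle}e^{-\pi ir\langle\lambda,\lambda\rangle}=1$.
Theorem \ref{main}, applied to $P$ with the zero form, makes
\[ \bigoplus_{\lambda\in P}\CC_{r\lambda}\boxtimes\mathsf F_{\sqrt{-r}\lambda} \]
a commutative algebra object. The associator of the Fock modules does not have to
be computed.

\subsection{The Role of the Associator}\label{assoc}

Take finite-dimensional $\ZZ$-graded vector spaces, and transport the usual
symmetric structure along the identity functor with tensor constraint
$2^{a^2b^2}$ in degrees $(a,b)$. The constraint is symmetric, so the braiding is
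still the flip, and the hypotheses of \cite{CR} hold with the zero form. The
associator, however, is now multiplication by
\[ \omega(a,b,c)=4^{\,abc(a-c)} . \]
No bimultiplicative family of structure constants is associative here. This
$\omega$ is a coboundary by construction, and the first assertion of Theorem
\ref{main} is that the same is true for every $\mcB$ and $L$. Steps 1 and 2 produce
the required trivialization without referring to $\omega$.

\end{document}
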